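\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\DTW}{\operatorname{DTW}}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\shrink}{\operatorname{shrink}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Block}{\operatorname{Block}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\F}{\mathbb F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Hardness of Approximating the Dynamic Time Warping Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the mean of $k$ time series under dynamic time warping (DTW)
is hard to approximate. Let $N$ be the total input length. Unless NP has
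quasi-polynomial-time algorithms, no polynomial-time algorithm achieves
ratio $k^\kappa$, for an absolute constant $\kappa>0$, or ratio
$2^{(\log N)^{1-\varepsilon}}$, for any fixed $\varepsilon>0$. The
Exponential Time Hypothesis excludes ratio $N^{\kappa/\log\log N}$.
The bounds hold for the usual squared Euclidean cost and for the uniform
metric, even when the inputs take only the values $0,1,2$. On such inputs
a simple algorithm achieves ratio $O(k)$, so the best possible ratio is
$k^{\Theta(1)}$. To our knowledge, even an approximation scheme had not
been ruled out.

Following Wang, we use long runs to force equal-symbol matches without
raising the cost of an intended alignment. They force a good mean to be a
common supersequence with few extra symbols. We then make such a
supersequence act as the oracle of an interactive proof. Each input
encodes one secret seed of the verifier, and shifts of periodic blocks
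carry the prover's messages.
\end{abstract}

\section{Introduction}

Dynamic time warping compares two sequences while allowing either one to
linger on an entry. For nonempty sequences $X,Z$, a \emph{warping path}
runs from $(1,1)$ to $(|X|,|Z|)$ and increases one or both coordinates by
one at each step. A visited cell $(i,j)$ pays for comparing $X[i]$ with
$Z[j]$, and $\DTW(X,Z)$ is the least total payment of a path. In the
\emph{DTW mean} problem, we are given $X_1,\ldots,X_k$, of total length
$N$, and seek a nonempty sequence $Z$ minimizing
\[
 \cost(Z)=\sum_{i=1}^k\DTW(X_i,Z).
\]
In the \emph{Euclidean setting}, entries are real and comparing $a$ with
$b$ costs $(a-b)^2$. In the \emph{uniform setting}, entries are symbols,
and a comparison costs one if they differ and zero otherwise.

The Euclidean problem is the standard way to average time series under
DTW, and it is usually attacked with heuristics such as DTW barycenter
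averaging~\cite{PKG}. It can be solved exactly in time exponential in
$k$~\cite{Brill}, and it is NP-hard~\cite{BFN,BDS}.

For a sum of distances in a metric space, the best input is always a
$2$-approximation. DTW violates the triangle inequality, so this argument
is unavailable, and the known approximation guarantees depend on the
lengths of the sequences or restrict the length of the
mean~\cite{BDGPR,CKPR}. Does the DTW mean admit a constant-factor
approximation in polynomial time? Under standard assumptions, we show that
the ratio must instead grow polynomially with $k$.

\subsection{Our results}

\paragraph{Lower bounds.}
The Exponential Time Hypothesis (ETH)~\cite{IP} implies that 3SAT on $v$
variables has no $2^{o(v)}$-time algorithm.

\begin{theorem}\label{thm:main}
There is a constant $\kappa>0$ for which the following statements hold in
both settings, even for inputs over $\Sigma=\{0,1,2\}$ and for algorithms
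that only estimate the optimal cost.
\begin{enumerate}[label=(\roman*)]
\item Unless $\mathsf{NP}\subseteq\mathsf{DTIME}(n^{O(\log n)})$, the DTW
mean has no polynomial-time $k^\kappa$-approximation.
\item Unless $\mathsf{NP}\subseteq\mathsf{DTIME}(2^{(\log n)^{O(1)}})$,
it has no polynomial-time $2^{(\log N)^{1-\varepsilon}}$-approximation for
any fixed $\varepsilon>0$.
\item Under ETH, it has no polynomial-time
$N^{\kappa/\log\log N}$-approximation.
\end{enumerate}
\end{theorem}

Three values are necessary. When the inputs and the mean are binary, the
problem is solvable in polynomial time~\cite{Brill}. Rounding then gives a
$4$-approximation for inputs over $\{0,1\}$ in the Euclidean setting.
Theorem~\ref{thm:main} extends to every fixed metric space with at least
three points, and to the maximum in place of the sum
(Remark~\ref{rem:metrics}).

\paragraph{An upper bound.}
Part~(i) is matched up to the exponent.

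\begin{theorem}\label{thm:upper}
In the uniform setting over any alphabet, the DTW mean has a deterministic
polynomial-time $8k$-approximation. In the Euclidean setting with inputs
over $\Sigma$, it has a $128k$-approximation.
\end{theorem}

We do not determine the optimal exponent of $k$, and our $\kappa$ is
small. The reduction takes superpolynomial time, so it does not prove
NP-hardness of approximation.

\subsection{Related work}

Bulteau, Froese, and Niedermeier~\cite{BFN} proved that the exact problem
is NP-hard and W[1]-hard in $k$, through a consensus problem on circular
strings. Buchin, Driemel, and Struijs~\cite{BDS} gave a reduction from a
common supersequence problem that also covers other exponents in the cost.
These are the closest earlier lower bounds, and both concern exact
solutions. Buchin et al.~\cite{BDGPR} approximate means of bounded length.
Conradi et al.~\cite{CKPR} give clustering algorithms whose ratio is
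polynomial in the sequence lengths. For the related Ulam median, which is
a metric problem, Azgor et al.~\cite{Azgor} recently proved hardness of
approximation within $35/34-\varepsilon$.

Our starting point is the work of Wang~\cite{Wang} on the time needed to
approximate the distance between two given strings. Wang fixes the run
labels first and chooses the length of the long runs afterwards. A cheap
path must match every long run to an equal symbol, whereas an intended
path pays nothing for the extra length. That paper also averages over
cyclic shifts of a repeated list, following Abboud and Backurs~\cite{AB}.
It does not study means.

Jiang and Li~\cite{JL} showed that the shortest common supersequence has
no constant-factor approximation over large alphabets unless
$\mathsf P=\mathsf{NP}$. Over three symbols it has a trivial
$3$-approximation. We therefore need hardness for the number of
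\emph{extra} symbols, which is tiny compared with the input lengths in our
instances.

Several other ingredients have known sources. Abboud and
Rubinstein~\cite{AR} and Chen et al.~\cite{Chen} encode interactive proofs
in pairs of strings. Nested cyclic shifts appear in the edit distance
lower bound of Andoni, Krauthgamer, and Onak~\cite{AKO}. Our test combines
the quadratic consistency check of Arora et al.~\cite{ALMSS} with the
folding form~\cite{Bootle} of the sum-check protocol~\cite{LFKN}. It masks
messages additively, as in proofs on secret-shared data~\cite{BBCGI}.
Our two decoding lemmas are elementary relatives of the line-versus-point
test~\cite{AS} and of correlated agreement for Reed--Solomon
codes~\cite{BCIKS}. We prove both in the form needed here.

\section{Technical overview}

\subsection{Long runs and supersequences}

Take words $x_1,\ldots,x_k$ of equal length with no two equal neighbors,
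and repeat every symbol $H$ times. The \emph{excess} of a common
supersequence $Z$ of these words is $|Z|-|x_1|$. Such a $Z$ pays at most
its excess against each input, however large $H$ is. A sequence that does
not contain some $x_i$ pays at least $H$. For large $H$, the optimal cost
is $k$ times the minimum excess, up to a factor of two.

Our words consist of blocks. A block is a fixed skeleton with a short
insertion for each element of a set $A\subseteq\F^3$, where $\F$ is a
field of prime order $q$. An input block represents a line, with $q$
elements. A block of the intended mean represents a plane, with $q^2$
elements, and it contains the block of every line in that plane. We must
show that a \textsc{No} instance requires sets much larger than planes.

\subsection{Shifts and prover messages}

An input cannot depend on the unknown solution, so it lists \emph{all}
possible prover messages $0,1,\ldots,q-1,0,1,\ldots$ periodically. The
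intended mean lists masks in the same way. The correct message will equal
the mask plus an offset that does not depend on the mask. One shift by
fewer than $q$ entries then pairs every message with a suitable mask.

Here we separate labels from lengths a second time. The price of the shift
stays fixed as the list grows, whereas the price of using large sets grows
with the list. Long lists make the prover's choices almost free.

Each list entry contains one part for every verifier challenge, and the
construction recurses inside these parts. Changing the message in the
middle of an entry wastes almost a whole entry. A supersequence of small
excess therefore commits the prover to a message before the challenge.

\subsection{A test that tolerates large sets}

The verifier's secret seed determines a vector $Q$ of low-degree
polynomials. The test checks that the prover's claims, viewed as functions
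of the seed, are affine functions of $Q$. A single mean serves all seeds,
so its sets cannot depend on the seed.

Soundness is proved from the last round backwards. A small set that
contains many lines is explained by few planes. Hence the last claim comes
from a short list of affine functions of $Q$. Each earlier round increases
the list size by a constant factor. In the first round, a quadratic
relation between two listed functions yields a solution of the source
instance. There are $O(\log n)$ rounds and only $q^6$ seeds, and we may
take $q$ as large as we wish.

\section{Preliminaries}

\subsection{Notation and fixed metrics}

Logarithms have base two. A word is \emph{collapsed} if no two neighbors
are equal, and $\shrink(X)$ is the collapsed word that lists the symbols
of the runs of $X$. We write $\LCS$ for the length of a longest common
subsequence. After the next remark, $\DTW$ always has uniform costs.

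\begin{remark}\label{rem:metrics}
Suppose that the inputs are over $\Sigma$. Round each entry of a real
sequence $Z$ to a nearest element of $\Sigma$. A cell that is unequal after
rounding had Euclidean cost at least $1/4$ before. Conversely, an unequal
cell over $\Sigma$ has Euclidean cost at most $4$. Thus the Euclidean
optimum lies between $1/4$ and $4$ times the uniform optimum.

The same argument applies to three fixed points of any metric space and
any fixed positive power of its distance, with other constants. Our
\textsc{Yes} instances bound every $\DTW(X_i,Z)$ from above, and our
\textsc{No} instances bound their average from below. Hence the lower
bounds also hold for minimizing $\max_i\DTW(X_i,Z)$.
\end{remark}

\subsection{Basic facts}

The first two parts below adapt the long-run lemma
of~\cite[Section~3.2]{Wang}.

\begin{lemma}\label{lem:basic}
Let $x=\shrink(X)$ and $z=\shrink(Z)$, where $X,Z$ are nonempty.
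\begin{enumerate}[label=(\roman*)]
\item If $x$ is a subsequence of $Z$, then $\DTW(X,Z)\le|Z|-|x|$.
\item If all runs of $X$ have length $H$ and $\DTW(X,Z)<H$, then $x$ is a
subsequence of $z$.
\item $\LCS(x,z)\ge\max\{|x|,|z|\}-2\DTW(X,Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), align each run of $X$ with its image in $Z$. Visit every other
position of $Z$ once, against the last position of the preceding run, or
against $X[1]$ if no run precedes it. Only these visits can cost anything.

For (ii), an optimal path has an equal cell in every run of $X$, because a
run without one costs at least $H$. Choose one such cell per run.
Neighboring runs have different symbols, so the chosen cells lie in
distinct runs of $Z$, in increasing order.

For (iii), replace the coordinates of an optimal path by their run indices
and remove repeated cells. This gives a path on $x,z$ with at least
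$\max\{|x|,|z|\}$ cells, of which $t\le\DTW(X,Z)$ are unequal. As $x,z$ are
collapsed, a step between two equal cells is diagonal. Delete each unequal
cell and its successor. At most $2t$ cells are lost, and the others
increase strictly in both coordinates.
\end{proof}

\section{A test for quadratic equations}\label{sec:test}

\subsection{The source problem and the verifier}

Monotone not-all-equal 3SAT asks whether $n$ variables can be assigned
signs so that no listed triple is constant. It is
NP-complete~\cite{Schaefer}. Assume $n\ge4$, let $q$ be an odd prime, and
put $\F=\F_q$. The instance is satisfiable exactly when the equations
\[
 w_i^2=1\quad(1\le i\le n),\qquad
 w_aw_b+w_bw_c+w_aw_c=-1\quad\text{for each triple }(a,b,c)
\]
have a solution in $\F$. After removing duplicates, write them as
\begin{equation}\label{eq:system}
 \sum_{i\le j}E_{l,ij}w_iw_j=c_l\qquad(1\le l\le s),\qquad s<n^3.
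\end{equation}

A \emph{seed} is a point
$\zeta=(\sigma,\tau,\upsilon,\eta,\xi,\xi')\in\F^6$. Put $\chi_{ii}=1$ and
$\chi_{ij}=2$ for $i<j$. Define the following polynomials in the seed:
\[
 y_i=\sigma\tau^i\upsilon^{i^2},\qquad
 P_{ij}=\chi_{ij}y_iy_j+\eta\sum_lE_{l,ij}\tau^l\quad(i\le j),\qquad
 R=\eta\sum_lc_l\tau^l.
\]
Let $D=\lceil2\log n\rceil$. The vector $Q$ has length $2^D$. It lists the
$y_i$, then the $P_{ij}$, then zeros, and finally $\xi$. Let $V$ be the
$\F$-span of $1$ and the entries of $Q$. The polynomial $R$ and all
elements of $V$ have degree at most $n^3$. By the Schwartz--Zippel lemma,
a nonzero element of $V$ vanishes on at most a $\gamma=n^3/q$ fraction of
the seeds.

\begin{lemma}\label{lem:identity}
If $f_0,f_1\in V$ satisfy $f_0=f_1^2+R$ as polynomials, then
\eqref{eq:system} has a solution.
\end{lemma}

\begin{proof}
Give $\sigma$ weight one, give $\eta,\xi$ weight two, and give
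$\tau,\upsilon$ weight zero. Then $y_i$ is homogeneous of weight one, and
$P_{ij},\xi,R$ are homogeneous of weight two. The identity has no term of
weight four on the left, so $f_1$ has no part of weight two. Write
$f_1=a_0+\sum_ia_iy_i$. The weight-two part of the identity reads
\[
 \sum_{i\le j}a_{ij}P_{ij}+a_*\xi=\Bigl(\sum_ia_iy_i\Bigr)^2+R
\]
for some coefficients $a_{ij},a_*$. The monomials $y_iy_j$ with $i\le j$
are distinct, because $i+j$ and $i^2+j^2$ determine $\{i,j\}$. Their
coefficients give $a_{ij}=a_ia_j$. The coefficient of $\eta\tau^l$ now
shows that $(a_1,\ldots,a_n)$ satisfies equation $l$.
\end{proof}

A \emph{line} is a set $\{(t,u+tu',v+tv'):t\in\F\}$, and its \emph{shadow}
is the pair $(u,u')$. A \emph{plane} is a set
$\{(t,u,\alpha+\alpha't+au):t,u\in\F\}$. We use no other lines or planes.

The verifier draws a uniform seed. In each round $j=0,\ldots,D+1$, the
prover sends a message $(\beta,\beta')\in\F^2$. For $j\le D$, the verifier
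answers with a fresh uniform challenge $r_j\in\F$. It computes as follows.
\begin{itemize}
\item In round $0$, set $Y_0=Q(\zeta)$ and
$b_0=\beta^2+R(\zeta)+r_0\beta$.
\item In round $1\le j\le D$, split $Y_{j-1}$ into its first half $Y^-$
and second half $Y^+$. Set
\[
 Y_j=r_jY^-+Y^+,\qquad b_j=\beta+r_jb_{j-1}+r_j^2\beta'.
\]
\item In round $D+1$, the vector $Y_D$ is a scalar. Output the line
$\{(t,Y_D+t\xi',b_D+t\beta):t\in\F\}$.
\end{itemize}
An \emph{oracle} assigns a set $S(r)\subseteq\F^3$ to every
$r=(r_0,\ldots,r_D)$, independently of the seed. The verifier accepts if
its line is contained in $S(r)$. A prover \emph{strategy} chooses each
message from the seed and the earlier challenges.

For fixed $r$, the polynomial $Y_D$ belongs to $V$. It equals $\xi$ plus a
polynomial in $\sigma,\tau,\upsilon,\eta$. In particular, the shadow
$(Y_D,\xi')$ is uniform in $\F^2$.

\subsection{Masked completeness}

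\begin{lemma}\label{lem:complete}
Suppose that \eqref{eq:system} has a solution. For all masks
$\nu=(\nu_0,\ldots,\nu_{D+1})\in(\F^2)^{D+2}$ and challenges $r$, there is
a plane $\Pi(\nu,r)$ with the following property. For every seed, there
are offsets $o_j\in\F^2$, depending only on the seed and on the masks and
challenges of rounds before $j$, such that the messages $\nu_j+o_j$
produce a line in $\Pi(\nu,r)$.
\end{lemma}

\begin{proof}
Let $w$ be a solution. We define a vector $a_j$ and a scalar $\alpha_j$
from the masks and challenges through round $j$, without using the seed,
and maintain $b_j=\ip{a_j}{Y_j}+\alpha_j$. Write $(\theta,\theta')$ for
the mask of the current round.

In round $0$, take the offset $(\ip wy,0)$, so that
$\beta=\theta+\ip wy$. Let $a_0$ have entry $(2\theta+r_0)w_i$ opposite
$y_i$, entry $w_iw_j$ opposite $P_{ij}$, and zeros elsewhere. Put
$\alpha_0=\theta^2+r_0\theta$. Since
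$\sum_{i\le j}w_iw_jP_{ij}=\ip wy^2+R$, we obtain
$\ip{a_0}{Q}+\alpha_0=\beta^2+R+r_0\beta$.

In round $1\le j\le D$, split $a_{j-1}$ into halves $a^-,a^+$. Take the
offset $(\ip{a^-}{Y^+},\ip{a^+}{Y^-})$ and put
\[
 a_j=a^-+r_ja^+,\qquad \alpha_j=\theta+r_j\alpha_{j-1}+r_j^2\theta'.
\]
The invariant follows from
$\ip{a_j}{Y_j}=\ip{a^-}{Y^+}+r_j\ip{a_{j-1}}{Y_{j-1}}
+r_j^2\ip{a^+}{Y^-}$.

In the last round, take the offset $(a_D\xi',0)$. Then
$b_D+t\beta=\alpha_D+\theta t+a_D(Y_D+t\xi')$ for every $t$. We may take
$\Pi(\nu,r)=\{(t,u,\alpha_D+\theta t+a_Du):t,u\in\F\}$.
\end{proof}

\subsection{Decoding short lists}

The first lemma handles the last round.

\begin{lemma}\label{lem:planes}
Let $M\ge1$, $0<\rho\le1$, and $q\ge20M^7/\rho^6$. For every
$S\subseteq\F^3$ with $|S|\le Mq^2$, there are a list of at most
$4M^4/\rho^3$ planes and a set of at most $\rho q^2$ exceptional shadows
such that every line contained in $S$ lies in a listed plane or has an
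exceptional shadow.
\end{lemma}

\begin{proof}
Put $c=(\rho/M)^3/2$, so that $q\ge5M/c^2$. List the planes that contain
at least $cq^2$ points of $S$. Two planes share at most $q$ points. If the
list had $t=\lceil2M/c\rceil\le3M/c$ members, they would cover at least
$tcq^2-t^2q/2>Mq^2$ points of $S$. Hence it has at most $2M/c=4M^4/\rho^3$
members.

Suppose that $S$ contains a family $\mathcal L$ of more than $\rho q^2$
lines with distinct shadows, none in a listed plane. Then
$|\mathcal L|\le q^2$. Intersecting lines of $\mathcal L$ have different
values of $u'$, so every point is on at most $q$ of them.

Let $A$ be the incidence matrix of $\mathcal L$ and $S$. Testing against
all-one vectors shows that $AA^{\mathsf T}$ has an eigenvalue of at least
$|\mathcal L|q^2/|S|\ge\rho q^2/M$. Also, $AA^{\mathsf T}=qI+G$, where $G$
is the adjacency matrix of the intersection graph of $\mathcal L$. As
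$AA^{\mathsf T}$ is positive semidefinite,
\[
 2cq^6\le\tr\bigl((qI+G)^3\bigr)
 =q^3|\mathcal L|+3q\tr(G^2)+\tr(G^3)\le4q^5+\tr(G^3).
\]
The last trace counts ordered triples of distinct, pairwise intersecting
lines. At most $|\mathcal L|q^3\le q^5$ of these triples have a common
point. At least $2cq^6-5q^5\ge cq^6$ have none, and some pair of lines
begins at least $cq^2$ of those.

The two lines in this pair intersect and have different values of $u'$,
so they lie in a plane of the allowed form. Each third line meets them in
two distinct points and lies in the same plane. These third lines cover at
least $cq^2\cdot q/q$ points of $S$. The plane is therefore listed,
contrary to the choice of $\mathcal L$.
\end{proof}

The second lemma handles all the other rounds. A \emph{$V$-quadratic} is
an expression $B(r)=B_0+rB_1+r^2B_2$ with $B_0,B_1,B_2\in V$. Evaluating
its coefficients at a seed $\zeta$ gives a polynomial $B^\zeta$ over $\F$.

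\begin{lemma}\label{lem:lists}
Let $m\ge1$ be an integer with $q>64m$. For each $r\in\F$, let
$\Lambda_r\subseteq V$ have size at most $m$. There is a set $\mathcal B$
of at most $8m$ $V$-quadratics such that all but a $\gamma(4m)^4$ fraction
of seeds $\zeta$ have the following property. Every polynomial $b$ over
$\F$ of degree at most two that satisfies
$b(r)\in\{f(\zeta):f\in\Lambda_r\}$ for at least $q/2$ values of $r$
equals $B^\zeta$ for some $B\in\mathcal B$.
\end{lemma}

\begin{proof}
An \emph{item} is a pair $(r,f)$ with $f\in\Lambda_r$, and $B$ passes
through it if $B(r)=f$. There are at most $mq$ items. Let $\mathcal B$
consist of the $V$-quadratics that pass through at least $q/4$ items. Two
of them share at most two items. Thus $8m$ of them would cover at least
$2mq-64m^2>mq$ items, and so $|\mathcal B|<8m$.

Call an ordered quadruple of items $(r_i,f_i)$ with distinct $r_i$
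\emph{incoherent} if no $V$-quadratic passes through all four.
Equivalently,
\[
 \sum_{i=1}^4\frac{f_i}{\prod_{i'\ne i}(r_i-r_{i'})}
\]
is a nonzero element of $V$. Call the quadruple \emph{accidental} for
$\zeta$ if this element vanishes at $\zeta$. The expected number of
accidental quadruples is at most $\gamma(mq)^4$. By Markov's inequality,
all but a $\gamma(4m)^4$ fraction of seeds have fewer than $(q/4)^4$.

Fix such a seed and a polynomial $b$ as in the statement. For at least
$q/2$ values of $r$, choose one item $(r,f_r)$ with $f_r(\zeta)=b(r)$.
Suppose that every $V$-quadratic passes through fewer than $q/4$ chosen
items. Any three chosen items determine a $V$-quadratic, so they extend to
at least $q/4$ incoherent quadruples of chosen items. All these quadruples
are accidental, because their values at $\zeta$ lie on $b$. Their number
is at least $(q/2)(q/2-1)(q/2-2)(q/4)\ge(q/4)^4$, a contradiction.

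Hence some $B$ passes through at least $q/4$ chosen items. It belongs to
$\mathcal B$, and $B^\zeta$ agrees with $b$ in at least three points.
\end{proof}

\subsection{Soundness}

Put $J=4^{D+1}\le16n^4$.

\begin{proposition}\label{prop:sound}
There is an absolute constant $C$ with the following property. Let
$g\ge n$ be an integer, let $q\ge g^C$, and suppose that
\eqref{eq:system} has no solution. If an oracle satisfies
$\mathbb E_r|S(r)|\le9gq^2$, then every strategy is rejected with
probability greater than $1/(8J)$.
\end{proposition}

\begin{proof}
Fix a strategy rejected with probability at most $1/(8J)$. Set
\[
 M=72gJ,\qquad\rho=\frac1{4J},\qquad
 m_0=\frac{4M^4}{\rho^3},\qquad m=8^{D+1}m_0.
\]
The numbers $J,M,1/\rho,m$ are $g^{O(1)}$. For large $C$, we may therefore
apply Lemma~\ref{lem:planes}, and Lemma~\ref{lem:lists} with any list size
up to $m$. Replace every oracle set larger than $Mq^2$ by the empty set.
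By Markov's inequality, the rejection probability becomes at most
$1/(4J)$.

View the prefixes of $r$ as nodes of a tree. A seed \emph{passes} a leaf if
the verifier accepts there. It passes an internal node if it passes at
least $3q/4$ children. The probability of failing at a uniform node grows
by a factor of at most four per level. Thus at least $3/4$ of the seeds
pass the root.

At a node $(r_0,\ldots,r_j)$, the value $b_j$ is a function of the seed.
We construct a list $\Lambda\subseteq V$ of size at most $8^{D-j}m_0$ and a
set of exceptional seeds of density at most $\varepsilon_j$, where
\[
 \varepsilon_D=\rho,\qquad
 \varepsilon_{j-1}=4\varepsilon_j+\gamma(4m)^4.
\]
They will have this property: every passing, nonexceptional seed satisfies
$b_j=f(\zeta)$ for some $f\in\Lambda$.

At a leaf, apply Lemma~\ref{lem:planes} to $S(r)$. The verifier's shadow is
uniform, so it is exceptional for at most a $\rho$ fraction of seeds. If
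its line lies in the plane with coefficients $(\alpha,\alpha',a)$, then
setting $t=0$ gives $b_D=\alpha+aY_D$. Each listed plane thus contributes
one element of $V$.

At an internal node $(r_0,\ldots,r_{j-1})$, with $j=0$ for the root, apply
Lemma~\ref{lem:lists} to the lists of the children. Declare a seed
exceptional if that lemma excludes it or if it is exceptional for more than
$q/4$ children. Such seeds have density at most $\varepsilon_{j-1}$. Any
other passing seed passes, and is nonexceptional at, at least $q/2$
children. The message of round $j$ precedes $r_j$, so $b_j$ is a polynomial
in $r_j$ of degree at most two. This polynomial must equal $B^\zeta$ for
some $B\in\mathcal B$. If $j\ge1$, its linear coefficient is $b_{j-1}$, and
we take $\Lambda=\{B_1:B\in\mathcal B\}$.

At the root, $|\mathcal B|\le m$ and
$\varepsilon_{-1}\le1/4+J\gamma(4m)^4$. Every passing, nonexceptional seed
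satisfies $B_0(\zeta)=\beta^2+R(\zeta)$ and $B_1(\zeta)=\beta$ for some
$B\in\mathcal B$. It is therefore a zero of $B_0-B_1^2-R$. This polynomial
is nonzero by Lemma~\ref{lem:identity} and has degree at most $2n^3$. We
conclude that
\[
 \tfrac12-J\gamma(4m)^4\le2\gamma m.
\]
Since $\gamma=n^3/q$, this fails when $C$ is large enough.
\end{proof}

\section{Hardness for the mean}\label{sec:hardness}

\subsection{From the test to supersequences}

\begin{proposition}\label{prop:gap}
Given a monotone not-all-equal 3SAT instance with $n\ge4$ variables and an
integer $g\ge n$, one can construct an integer $\Delta\ge1$ and collapsed
words $x_1,\ldots,x_k$ of equal length over $\Sigma$ in time
$g^{O(\log n)}$. Here $g\le k\le g^{O(1)}$ and $\Delta\le g^{O(\log n)}$.
\begin{enumerate}[label=(\roman*)]
\item If the instance is satisfiable, some common supersequence has excess
at most $\Delta$.
\item Otherwise, every common supersequence has excess greater than
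$g\Delta$.
\end{enumerate}
\end{proposition}

Take the constant $C$ of Proposition~\ref{prop:sound} to be a positive
integer, and find a prime $q\in[g^C,2g^C]$ by trial division. Identify
$\F$ with $\{0,\ldots,q-1\}$. Set
\[
 \lambda=\frac1{24(2D+3)J},\qquad T=\frac{6gq^2}{\lambda},\qquad
 h=2(T+1)q^3.
\]

\paragraph{Blocks.}
For a \emph{tag} $r\in\F^{D+1}$ and an \emph{address} $1\le a\le h$, write
$(r,a)$ in binary with a fixed number of bits. Replace each bit $0$ by
$01$ and each bit $1$ by $02$, and prepend $012$. Call the resulting word
a \emph{unit}.

The word $\Block(r,\varnothing)$ concatenates the $h$ units with tag $r$
in order of address. Let $\ell$ be its length. Divide it into $q^3$
\emph{slots} of $2(T+1)$ units, one for each point of $\F^3$. For
$A\subseteq\F^3$, obtain $\Block(r,A)$ by inserting $01$ in the middle of
the slot of each point in $A$. Any concatenation of blocks is collapsed.
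If $A\subseteq A'$, then $\Block(r,A)$ is a subsequence of $\Block(r,A')$.

\paragraph{The output words.}
For a positive integer $W$, let $\Omega_W$ be the set of \emph{indices}
\[
 \omega=(\mu_0,r_0,\mu_1,r_1,\ldots,\mu_D,r_D,\mu_{D+1}),\qquad
 \mu_j\in\{0,\ldots,W-1\}^2,\quad r_j\in\F,
\]
in lexicographic order. The tag of $\omega$ is
$r(\omega)=(r_0,\ldots,r_D)$. The block length $\ell$ does not depend on
$W$, so we can now choose
\[
 W=4(D+2)q(\ell+2q^2),\qquad L=|\Omega_W|,\qquad\Delta=2q^2L.
\]
Let $\Gamma_\zeta(\omega)$ be the verifier's line for the seed $\zeta$, the
messages $\mu_j\bmod q$, and the challenges $r(\omega)$. There is one
output word for each seed, so $k=q^6$. It is the concatenation
\[
 x_\zeta=\prod_{\omega\in\Omega_W}
          \Block\bigl(r(\omega),\Gamma_\zeta(\omega)\bigr),
\]
which has length $L(\ell+2q)$. The numbers $q,T,\ell,W$ are $g^{O(1)}$, and
$L=W^{2D+4}q^{D+1}$. This proves the size and time bounds.

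\paragraph{Completeness.}
Suppose that the instance is satisfiable. For $\omega'\in\Omega_{W+q}$,
read its entries $\mu'_j\bmod q$ as masks, and let $\Pi(\omega')$ be the
plane from Lemma~\ref{lem:complete}. Put
\[
 Z=\prod_{\omega'\in\Omega_{W+q}}\Block\bigl(r(\omega'),\Pi(\omega')\bigr).
\]
Fix a seed. Map $\omega\in\Omega_W$ to $\omega'$ one round at a time,
keeping the challenges. The part of $\omega'$ already defined determines
the offset $o_j$. Choose $s_j\in\{0,\ldots,q-1\}^2$ congruent to $-o_j$,
and put $\mu'_j=\mu_j+s_j$. The shift $s_j$ depends only on the entries
before $\mu_j$, so the map is strictly increasing. Since
$\mu_j\equiv\mu'_j+o_j$, we have
$\Gamma_\zeta(\omega)\subseteq\Pi(\omega')$. Hence $x_\zeta$ is a
subsequence of $Z$. Finally,
\[
 |Z|=L(1+q/W)^{2D+4}(\ell+2q^2)\le L(\ell+2q^2+1),
\]
by $e^t\le1+2t$ for $0\le t\le1$. The excess is at most $\Delta$, which
proves Proposition~\ref{prop:gap}(i).

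\subsection{Extracting an oracle and a strategy}

Fix a common supersequence $Z$ of excess at most $g\Delta$. We first
recover a set for every index and a partial matching for every seed.

\begin{lemma}\label{lem:matching}
There are sets $U(\omega)\subseteq\F^3$, for $\omega\in\Omega_W$, of
average size at most $3gq^2$ with the following property. For every seed
$\zeta$, there is a strictly increasing, tag-preserving partial map
$\pi_\zeta\colon\Omega_W\to\Omega_W$, defined on at least $(1-\lambda)L$
indices, such that $\Gamma_\zeta(\omega)\subseteq U(\pi_\zeta(\omega))$
wherever it is defined.
\end{lemma}

\begin{proof}
Let $x_\circ=\prod_\omega\Block(r(\omega),\varnothing)$ be the common
skeleton. It is a subsequence of $Z$, and
$|Z|-|x_\circ|\le g\Delta+2qL\le3gq^2L$. In $x_\circ$, the factor $12$
occurs only as the second and third symbols of a unit. All units have the
same length. Therefore, every contiguous occurrence of a unit in $x_\circ$
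is itself a unit with the same tag and address.

The \emph{span} of a factor under an embedding is the interval from the
image of its first symbol to the image of its last. Fix an embedding
$\varphi$ of $x_\circ$ into $Z$. Put a point $p$ in $U(\omega)$ if the
$\varphi$-span of slot $p$ in block $\omega$ contains a position that
$\varphi$ does not use. The spans are disjoint, so
$\sum_\omega|U(\omega)|\le3gq^2L$.

Now fix a seed and an embedding of $x_\zeta$ into $Z$. Its restriction to
the skeleton is a second embedding $\psi$ of $x_\circ$. Call a position of
$Z$ \emph{dirty} if at least one of $\varphi,\psi$ does not use it. There
are at most $6gq^2L$ dirty positions. Call a block \emph{regular} if its
$\psi$-span contains at most $T$ of them. At most $\lambda L$ blocks are
not regular. Call a unit \emph{clean} if its $\psi$-span has no dirty
position. All but at most $T$ units of a regular block are clean.

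The span of a clean unit is a contiguous copy of that unit, and $\varphi$
maps consecutive symbols of $x_\circ$ onto it. These symbols form a unit
with the same tag and address. Hence $\varphi^{-1}-\psi^{-1}$ is a
multiple of $\ell$ on every clean unit. Within the span of a regular block,
this difference varies by at most $T<\ell$, since each dirty position
changes it by at most one. All clean units of a regular block $\omega$
therefore correspond to one block with the same tag. Call it
$\pi_\zeta(\omega)$. As $h>2T$, any two regular blocks have an address
that is clean in both. Comparing the units at that address shows that
$\pi_\zeta$ is strictly increasing.

Let $\omega$ be regular and let $p\in\Gamma_\zeta(\omega)$. Each half of
slot $p$ has $T+1$ units, so each half has a clean one. Between the images
of these two units, $Z$ accommodates the intervening skeleton symbols of
$x_\zeta$ and also the insertion $01$. The embedding $\varphi$ puts only
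the intervening skeleton symbols of block $\pi_\zeta(\omega)$ there. It
leaves a position unused, and so $p\in U(\pi_\zeta(\omega))$.
\end{proof}

We next check that the matchings respect the order of the rounds. For
$0\le j\le D$, a \emph{$j$-period} is the set of all indices with a given
prefix ending in $\mu_j$. It is an interval of $\Omega_W$, divided by the
value of $r_j$ into $q$ equal parts. A $j$-period is \emph{split} for
$\zeta$ if its preimage under $\pi_\zeta$ meets more than one $j$-period.
An index is \emph{good} for $\zeta$ if it is in the image of $\pi_\zeta$
and belongs to no split period.

\begin{lemma}\label{lem:split}
For each seed, at most $(2D+3)\lambda L$ indices are not good.
\end{lemma}

\begin{proof}
Let $P$ be a split $j$-period. There are consecutive elements
$\omega<\hat\omega$ of the domain of $\pi_\zeta$ that map into $P$ but lie
in different $j$-periods. The map is increasing and preserves tags, so
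$r_j(\omega)\le r_j(\hat\omega)$. Strictly between these two indices lie
at least $(q-1-r_j(\omega))+r_j(\hat\omega)\ge q-1$ whole parts. This gives
at least $|P|/2$ indices outside the domain.

These gaps are disjoint for different split $j$-periods. Hence the split
$j$-periods contain at most $2\lambda L$ indices. Sum over the $D+1$ values
of $j$, and add the at most $\lambda L$ indices outside the image.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}(ii)]
Suppose that the instance is unsatisfiable and that $Z$ as above exists.
For each $0\le j\le D+1$ and each prefix $(r_0,\ldots,r_{j-1})$, choose an
independent uniform entry $\mu'_j\in\{0,\ldots,W-1\}^2$. These choices
assign an index $\omega'(r)$ with tag $r$ to each challenge vector. Define
the oracle $S(r)=U(\omega'(r))$, which does not depend on the seed.

Define a strategy for the seed $\zeta$ as follows. Before round $j\le D$,
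the earlier challenges determine the $j$-period of $\omega'(r)$. If its
preimage under $\pi_\zeta$ is nonempty and lies in one $j$-period, send
that period's entry $\mu_j\bmod q$. Before round $D+1$, the whole index
$\omega'(r)$ is known. If it has a preimage, send the preimage's entry
$\mu_{D+1}\bmod q$. In all other cases, send zero.

Suppose that $\omega'(r)$ is good for $\zeta$, and let $\omega$ be its
preimage. The transcript then consists of the messages and challenges of
$\omega$. The verifier's line is $\Gamma_\zeta(\omega)\subseteq S(r)$, so
it accepts.

Over the random choices and a uniform $r$, the index $\omega'(r)$ is
uniform in $\Omega_W$. Thus the expected average size of the oracle sets is
at most $3gq^2$. By Lemma~\ref{lem:split}, the expected rejection
probability is at most $(2D+3)\lambda=1/(24J)$. By Markov's inequality,
some choices make both quantities at most three times these bounds. This
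contradicts Proposition~\ref{prop:sound}.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:gap}, put $H=kg\Delta$, and obtain $X_i$ by
repeating every symbol of $x_i$ exactly $H$ times. The total length $N$ and
the construction time are $g^{O(\log n)}$.

In a satisfiable instance, Lemma~\ref{lem:basic}(i) gives a sequence $Z$
with $\DTW(X_i,Z)\le\Delta$ for every $i$. Its cost is at most $k\Delta$.

In an unsatisfiable instance, consider any $Z$ over $\Sigma$. If some
$\DTW(X_i,Z)$ is at least $H$, then $\cost(Z)\ge kg\Delta$. Otherwise,
Lemma~\ref{lem:basic}(ii) shows that $\shrink(Z)$ is a common supersequence
of the $x_i$. Its excess is greater than $g\Delta$, so
Lemma~\ref{lem:basic}(iii) gives $\DTW(X_i,Z)>g\Delta/2$ for every $i$. In
both cases, $\cost(Z)\ge kg\Delta/2$.

The gap is at least $g/2$ in the uniform setting. By
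Remark~\ref{rem:metrics}, it is at least $g/32$ in the Euclidean setting.
For large $g$, a polynomial-time algorithm with ratio at most $\sqrt g$ on
these inputs therefore decides the source instance in time
$g^{O(\log n)}$. It remains to choose $g$.

For (i), take $g=n$. Since $k\le g^{O(1)}$, a small constant $\kappa$ gives
$k^\kappa\le\sqrt g$.

For (ii), fix an integer $a>1/\varepsilon$ and take
$g=2^{\lceil\log n\rceil^a}$. Then $\log N=O((\log n)^{a+1})$, and hence
$(\log N)^{1-\varepsilon}=o(\log g)$. The running time is quasi-polynomial
in $n$.

For (iii), reduce 3SAT on $v$ variables to the source problem with
$n=v^{O(1)}$, and take $g=2^{\lceil\sqrt v\rceil}$. We have
$\log N=O(\sqrt v\log v)$. Since $N\ge g$, we also have
$\log\log N\ge(\log v)/2$. A small constant $\kappa$ then gives
$N^{\kappa/\log\log N}\le\sqrt g$. The running time is
$2^{O(\sqrt v\log v)}$, contradicting ETH.
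\end{proof}

\section{An upper bound}

The algorithm applies Gusfield's center-star method~\cite{Gusfield} to the
collapsed inputs and keeps every symbol of the resulting alignment.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $x_i=\shrink(X_i)$. The insertion--deletion distance
$d(x,y)=|x|+|y|-2\LCS(x,y)$ is a metric. Let $Z^*$ be an optimal mean, of
cost $\OPT$, and put $z^*=\shrink(Z^*)$. Lemma~\ref{lem:basic}(iii) gives
$d(x_i,z^*)\le4\DTW(X_i,Z^*)$.

Compute all pairwise distances, and renumber the inputs so that $x_1$
minimizes the sum of its distances to the others. Averaging the triangle
inequality over the choice of this input gives
\[
 \sum_id(x_1,x_i)\le2\sum_id(z^*,x_i)\le8\,\OPT.
\]
For each $i$, fix a longest common subsequence of $x_1$ and $x_i$. Insert
the other symbols of $x_i$, in order, into the corresponding gaps of $x_1$.
Doing so for all $i$ produces a common supersequence $Z$. For every $j$,
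\[
 |Z|-|x_j|=\bigl(|x_1|-\LCS(x_1,x_j)\bigr)
 +\sum_{i\ne j}\bigl(|x_i|-\LCS(x_1,x_i)\bigr)\le\sum_id(x_1,x_i).
\]
Lemma~\ref{lem:basic}(i) now gives $\cost(Z)\le8k\,\OPT$. For Euclidean
inputs over $\Sigma$, Remark~\ref{rem:metrics} loses a further factor of at
most $16$.
\end{proof}

\section*{AI assistance}
This paper was written by Claude, an AI model made by Anthropic. Its proofs
have not been refereed or formally verified.

\end{document}
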